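\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\SL}{{\operatorname{SL}}}
\let\eps=\epsilon

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Height zero degrees prime to $q$]
{Blocks of Symmetric and Alternating Groups with Height Zero Degrees
Prime to $q$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $p$ and $q$ be distinct primes. We classify the $p$-blocks of positive
defect of the symmetric and alternating groups in which no irreducible
character has degree divisible by $q$. More generally, we classify those in
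which no height zero character has degree divisible by $q$. It follows that
for $n\ge15$ a defect group of such a block of $\fS_n$ or $\fA_n$ centralizes
a Sylow $q$-subgroup. So a theorem of Navarro and Wolf on solvable groups
holds for these groups in a stronger form. It fails for $n=14$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Brauer's Height Zero Conjecture, now a theorem (\cite{MNST}), decides when a
$p$-block $B$ of a finite group contains an irreducible character of degree
divisible by $p$. Much less is known when we ask for a degree divisible by a
second prime $q$. For solvable groups, G. Navarro and T. Wolf showed in
\cite{NW} that if there is no such degree in $B$, then a defect group of $B$
normalizes a Sylow $q$-subgroup. This is false for arbitrary groups:
$\SL_2(11)$ has a 3-block of positive defect whose characters all have
degree~10, and its Sylow 11-normalizer has order~110. For principal blocks there
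is nevertheless a height zero theorem for two primes, conjectured by G. Malle
and G. Navarro (\cite{MN20}) and completed in \cite{LWWZ}.
\smallskip

For the symmetric and alternating groups, the problem of which $p$-blocks
contain a degree divisible by $q$ has been treated in a series of papers.
Principal blocks were dealt with by Giannelli, Malle and Vallejo for $q<p$
(\cite{GMV}), and by Giannelli and Meini in general (\cite{GMei}). Arbitrary
blocks were considered by Giannelli and Mecacci for $q=2$ (\cite{GMec}), and
recently by Gustavsson for $p=2$ (\cite{Gu}). The latter paper gives sufficient
conditions which imply that every 2-block of $\fS_n$ and of $\fA_n$ contains
such a degree once $n\ge 8q^2+2q-4$. These results leave open the non-principal
blocks when both primes are odd, as well as an exact answer for $p=2$.
\smallskip

In this paper we solve the problem for all pairs of primes. It turns out that
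the height zero characters almost always suffice. Let $B$ be a $p$-block of
$\fS_n$ of positive weight, with core $\kappa$. We prove that all height zero
degrees in $B$ are prime to $q$ if and only if either $q$ divides neither
$\chi_\kappa(1)$ nor $n!/|\kappa|!$, or we are in one of eighteen explicit
cases, all with $n\le25$. There is a similar answer for $\fA_n$.
\smallskip

Two consequences may be worth pointing out. For $n\ge15$ the theorem of Navarro
and Wolf is true for $\fS_n$ and $\fA_n$, even with the hypothesis restricted
to height zero characters and with ``normalizes'' replaced by ``centralizes''.
Also, every $p$-block of these groups, including those of defect zero, has a
height zero character of degree divisible by $q$ as soon as $n\ge4pq^2$. If
$q>4p$, then $n\ge q^2$ is enough.
\smallskip

The results are stated in Section~\ref{sec:results}. To prove them we compare
the hooks of a partition with those of its core, and in particular we test the
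partitions obtained by moving a single bead on the abacus. This technique is
due to Malle and Navarro (\cite[\S9]{MN11}), whose relative hook formula we
also use. The main work, in Sections~\ref{sec:equal} and~\ref{sec:sym}, is to
show that our hypothesis forces the runners of the abacus to fall into clusters
of equal size modulo each power of $q$. Clusters with more than one member
produce a large core, and this is compatible with degrees prime to $q$ in
only finitely many cases.

\section{The Main Results} \label{sec:results}

Throughout, $p$ and $q$ are distinct primes. Our notation for blocks follows
\cite{N}, and $\Irr_0(B)$ is the set of height zero characters of a block $B$.
We refer to \cite{Ol} for the standard facts on partitions and on blocks of
symmetric groups. We write $\chi_\lambda$ for the irreducible character labelled
by the partition $\lambda$. The $p$-block of $\fS_n$ with $p$-core $\kappa$
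has weight $w=(n-|\kappa|)/p$, and the Sylow $p$-subgroups of $\fS_{pw}$ are
defect groups for it.

\begin{thm}   \label{thm:sym}
 Let $B$ be a $p$-block of $\fS_n$ with core $\kappa$ and weight $w>0$. The
 following are equivalent:
 \begin{enumerate}
  \item[\rm(a)] All $\chi\in\Irr_0(B)$ have degree prime to $q$.
  \item[\rm(b)] Either $q$ divides neither $\chi_\kappa(1)$ nor $n!/|\kappa|!$,
   or $(p,q,\kappa,w)$ occurs in Table~\ref{tab:exc}.
 \end{enumerate}
 If these hold, then all $\chi\in\Irr(B)$ have degree prime to $q$, except
 precisely in the six cases of Table~\ref{tab:exc} with $p=w=2$.
\end{thm}

\begin{table}[htbp]
\caption{Exceptional blocks of symmetric groups}
\label{tab:exc}
\[\begin{array}{ccclll}
\hline
 p& q& m& \kappa& w& n\\
\hline
 2& 3& 3& (1)& 1,2& 3,5\\
 2& 3& 9& (4,3,2,1)& 1,2& 12,14\\
 2& 5& 5& (2,1)& 1,2,3& 5,7,9\\
 2& 7& 7& (3,2,1)& 1,2,3& 8,10,12\\
 2& 11& 11& (5,4,3,2,1)& 1,2,3& 17,19,21\\
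 2& 13& 13& (6,5,4,3,2,1)& 1,2& 23,25\\
 3& 5& 5& (4,2,1,1)& 1,2& 11,14\\
 3& 7& 7& (6,4,2,2,1,1)& 1& 19\\
\hline
\end{array}\]
\end{table}

The meaning of the column $m$ will become clear in Section~\ref{sec:sym}. Note
that $n!/|\kappa|!$ is prime to $q$ if and only if the remainder of $n$ on
division by $q$ is at least $pw$.

\begin{thm}   \label{thm:alt}
 Let $b$ be a $p$-block of positive defect of $\fA_n$, $n\ge5$, covered by the
 block of $\fS_n$ with core $\kappa$ and weight $w$. The following are
 equivalent:
 \begin{enumerate}
  \item[\rm(a)] All $\psi\in\Irr_0(b)$ have degree prime to $q$.
  \item[\rm(b)] All $\psi\in\Irr(b)$ have degree prime to $q$.
  \item[\rm(c)] Either $q$ divides neither $\chi_\kappa(1)$ nor $n!/|\kappa|!$;
   or $(p,q,\kappa,w)$ occurs in Table~\ref{tab:exc} with $p=3$ or $w=3$; or
   $(n,p,q)=(8,3,2)$ and $\kappa=(3,1,1)$.
 \end{enumerate}
\end{thm}

\begin{cor}   \label{cor:NW}
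 Let $G$ be $\fS_n$ or $\fA_n$, where $n\ge15$, and let $B$ be a $p$-block of
 $G$ with defect group $D$. If all $\chi\in\Irr_0(B)$ have degree prime to $q$,
 then $D$ centralizes a Sylow $q$-subgroup of $G$.
\end{cor}

\begin{cor}   \label{cor:bound}
 Suppose that $n\ge4pq^2$, or that $q>4p$ and $n\ge q^2$. Then every $p$-block
 of $\fS_n$ and of $\fA_n$ has a height zero character of degree divisible
 by~$q$.
\end{cor}

After two sections of combinatorics, we prove the theorems in
Sections~\ref{sec:sym} and~\ref{sec:alt}, and the corollaries in
Section~\ref{sec:cor}.

\section{Cores and Hooks} \label{sec:cores}

\subsection{Beads and gaps}
The {\em beads} of a partition $\lambda$ are the integers $\lambda_i-i$ for
$i\ge1$, and all other integers are its {\em gaps}. Hooks of length $h$
correspond to beads $c$ such that $c-h$ is a gap, and moving a bead from $c-h$
to a gap $c$ adds a rim hook of length~$h$.

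Let $m\ge2$. The $m$-core $\lambda_{(m)}$ is obtained by lowering the beads as
far as possible within their residue classes modulo $m$. We have
$|\lambda|=|\lambda_{(m)}|+m\,w_m(\lambda)$, where the $m$-weight
$w_m(\lambda)$ is the number of hooks of $\lambda$ of length divisible by $m$.
We call $\lambda$ {\em $m$-small} if $|\lambda_{(m)}|<m$. Thus
$\lambda\vdash n$ is $m$-small if and only if
$w_m(\lambda)=\lfloor n/m\rfloor$. By the hook formula, the exponent of $q$ in
$\chi_\lambda(1)$ is
\begin{equation} \label{eq:val}
 \sum_{i\ge1}\big(\lfloor n/q^i\rfloor-w_{q^i}(\lambda)\big),
\end{equation}
a sum of non-negative terms. This gives Macdonald's criterion \cite{Mac}:
$\chi_\lambda(1)$ is prime to $q$ if and only if $\lambda$ is $q^i$-small for
all $i\ge1$.

For $x\in\ZZ/m\ZZ$ let $y_x$ be the smallest gap of $\lambda_{(m)}$ in the class
$x$, and let $Y_m(\lambda)$ be the set of these $m$ integers. It determines
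$\lambda_{(m)}$, its mean is $(m-1)/2$, and
\begin{equation} \label{eq:size}
 |\lambda_{(m)}|=\frac1{2m}\sum_{y\in Y_m(\lambda)}
   \Big(y-\frac{m-1}2\Big)^2-\frac{m^2-1}{24}.
\end{equation}
This is the formula $|\lambda_{(m)}|=\frac m2\sum n_j^2+\sum jn_j$ of
Garvan--Kim--Stanton \cite[Bijection~2]{GKS}, where $y_j=j+mn_j$ for
$0\le j<m$ and $\sum n_j=0$.

We combine it with an elementary inequality. If $z_1,\ldots,z_k$ are distinct
integers, all congruent modulo $s$, with mean $\bar z$, then
\begin{equation} \label{eq:var}
 \sum_i(z_i-\bar z)^2=\frac1k\sum_{i<j}(z_i-z_j)^2\ge\frac{s^2k(k^2-1)}{12},
\end{equation}
with equality if and only if they form an arithmetic progression with
difference~$s$.

\subsection{Adding a hook}
Now let $e,m\ge2$ be coprime. By a {\em step ending at $c$} we mean moving a
bead from $c-e$ to a gap $c$. Let $\mu$ be a partition whose set of beads has
characteristic function $\beta$. We define $g_\mu:\ZZ/m\ZZ\rightarrow\ZZ$ by
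the finite sum
$$g_\mu(x):=\sum_{c\in x}\big(\beta(c-e)-\beta(c)\big).$$
If $\nu$ is an $e$-core, then the possible steps are those ending at an
element of $Y_e(\nu)$, and
$$g_\nu(x)=|Y_e(\nu)\cap x|.$$
We write $\delta_x$ for the characteristic function of $\{x\}$ on $\ZZ/m\ZZ$.

\begin{lem}   \label{lem:step}
 Let $\mu$ be a partition, and let $Y_m(\mu)=\{y_x\mid x\in\ZZ/m\ZZ\}$.
 \begin{enumerate}
  \item[\rm(a)] We have $y_x-y_{x-e}=e-m\,g_\mu(x)$ for all $x$. In particular
   $g_\mu$ only depends on~$\mu_{(m)}$.
  \item[\rm(b)] If $\lambda$ arises from $\mu$ by a step ending in the class
   $x$, then
   $$w_m(\lambda)-w_m(\mu)=g_\mu(x)-1\quad\text{and}\quad
     g_\lambda=g_\mu+\delta_{x-e}-2\delta_x+\delta_{x+e}.$$
 \end{enumerate}
\end{lem}

\begin{proof}
Let $L\in x$ be sufficiently negative. Then $\mu$, like its $m$-core, has
$(y_x-L)/m$ beads $\ge L$ in the class $x$, and $(y_{x-e}-L+e)/m$ beads
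$\ge L-e$ in the class $x-e$. The second number minus the first is $g_\mu(x)$,
which proves~(a).

The step in (b) increases $y_x$ by $m$, decreases $y_{x-e}$ by $m$, and leaves
the rest of $Y_m(\mu)$ unchanged. So the formula for $g_\lambda$ follows
from~(a). By (\ref{eq:size}) and~(a),
$$|\lambda_{(m)}|-|\mu_{(m)}|=y_x-y_{x-e}+m=e-m(g_\mu(x)-1).$$
As $|\lambda|=|\mu|+e$, this gives the formula for $w_m(\lambda)$.
\end{proof}

Part (a) of the next lemma is due to Olsson \cite{Ol09} and Fayers \cite{Fa}.
The partition in part~(c) is the largest simultaneous $(e,m)$-core of
Olsson--Stanton \cite{OS}. We include the short proofs.

\begin{lem}   \label{lem:core}
 Let $\nu$ be an $e$-core.
 \begin{enumerate}
  \item[\rm(a)] The partition $\nu_{(m)}$ is an $e$-core, and $Y_e(\nu_{(m)})$
   and $Y_e(\nu)$ agree modulo $m$, counting multiplicities.
  \item[\rm(b)] If $s\ge1$ divides all values of $g_\nu$, then
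   $|\nu_{(m)}|\ge(s^2-1)(m^2-1)/24$.
  \item[\rm(c)] If $Y_e(\nu)$ lies in a single class modulo $m$, then
   $|\nu_{(m)}|=(e^2-1)(m^2-1)/24$, and $Y_e(\nu_{(m)})$ is an arithmetic
   progression with difference~$m$.
 \end{enumerate}
\end{lem}

\begin{proof}
Since $g_\nu\ge0$, Lemma~\ref{lem:step}(a) gives $y_x-e\le y_{x-e}$. If $c\in x$
is a bead of $\nu_{(m)}$, then $c<y_x$. So $c-e<y_{x-e}$, and $c-e$ is a bead as
well. Hence $\nu_{(m)}$ is an $e$-core. It has the same function $g$ as $\nu$,
and (a) follows.

In (b), $s$ divides $e=\sum_xg_\nu(x)$. As $e$ generates $\ZZ/m\ZZ$,
Lemma~\ref{lem:step}(a) shows that all $y_x$ are congruent modulo $s$. Now apply
(\ref{eq:size}) and~(\ref{eq:var}).

In (c) we have $y_x-y_{x-e}=e$ for all but one $x$. So $Y_m(\nu)$ is an
arithmetic progression with difference $e$, and (\ref{eq:size}) gives the size
of $\nu_{(m)}$. Now use (\ref{eq:size}) for the $e$-core $\nu_{(m)}$, with $e$
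in place of $m$. It shows that $Y_e(\nu_{(m)})$, which lies in one class modulo
$m$ by~(a), gives equality in~(\ref{eq:var}).
\end{proof}

The partition $\nu_{(m)}$ in (c) only depends on $e$ and $m$. We denote it by
$\kappa(e,m)$.

\section{Partitions with Equal Weights} \label{sec:equal}

For an $e$-core $\nu$ and $a\ge0$, let $\cP_e(\nu,a)$ be the set of partitions
with $e$-core $\nu$ and $e$-weight $a$. These are the partitions obtained from
$\nu$ by $a$ steps. In this section we study when the $m$-weight can be
constant on such a set.

\begin{prop}   \label{prop:cluster}
 Let $\nu$ be an $e$-core, let $a\ge1$, and let $m\ge2$ be prime to $ae$.
 Suppose that $w_m$ is constant on $\cP_e(\nu,a)$. Then there is a divisor $s$
 of $e$ with the following properties:
 \begin{enumerate}
  \item[\rm(a)] Every class modulo $m$ meets $Y_e(\nu)$ in $0$ or $s$ elements.
  \item[\rm(b)] $|\lambda_{(m)}|=|\nu_{(m)}|+ae-(s-1)m$ for all
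   $\lambda\in\cP_e(\nu,a)$.
  \item[\rm(c)] If the members of $\cP_e(\nu,a)$ are $m$-small, then
   \begin{equation} \label{eq:key}
    \frac{(s^2-1)(m^2-1)}{24}+ae<sm,
   \end{equation}
   and in particular $(s^2-1)(m+1)<24s$.
 \end{enumerate}
\end{prop}

\begin{proof}
Write $g=g_\nu$. The partition $\nu$ is also an $ae$-core, with
$$Y_{ae}(\nu)=\{c+ie\mid c\in Y_e(\nu),\ 0\le i<a\}.$$
So the function attached to $\nu$ with $ae$ in place of $e$ is
$$f(x)=g(x)+g(x-e)+\cdots+g(x-(a-1)e).$$
If $f(x)>0$, we may choose $c\in Y_{ae}(\nu)\cap x$ and move the bead $c-ae$ to
$c$. This produces some $\lambda\in\cP_e(\nu,a)$, and
$w_m(\lambda)=w_m(\nu)+f(x)-1$ by Lemma~\ref{lem:step}(b), applied with $ae$.
Hence all non-zero values of $f$ equal one number $s$, and (b) holds.

The values of $f$ add up to $ae$, which is not divisible by $m$. So $f$ has a
zero, and therefore so does $g$. Furthermore
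$$g(x)-g(x-ae)=f(x)-f(x-e)\equiv0\pmod s.$$
Since $ae$ generates $\ZZ/m\ZZ$, all values of $g$ are divisible by $s$. As
$0\le g\le f\le s$ we obtain~(a), and $s$ divides~$e$.

Finally, (\ref{eq:key}) follows from (b) and Lemma~\ref{lem:core}(b). For the
last inequality, use $ae\ge s$ and divide by $m-1$.
\end{proof}

When $m=q$ divides $a$, hooks of length $ae$ do not change the $m$-core, and
we have to look at other partitions.

\begin{prop}   \label{prop:divides}
 Let $\nu$ be an $e$-core, where $e>q$ is prime to $q$, and let $a$ be a
 positive multiple of $q$. Then $w_q$ is not constant on $\cP_e(\nu,a)$.
\end{prop}

\begin{proof}
Suppose that it is constant. We take $m=q$ and write $g=g_\nu$. Let $c,c'$ be
distinct elements of $Y_e(\nu)$, with classes $x,x'$ modulo $q$. We claim that
for $\eps=\pm1$ we have
\begin{equation} \label{eq:two}
 \big(g-\delta_x+2\delta_{x+\eps e}-\delta_{x+2\eps e}\big)(x')=g(x+\eps e)+2.
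\end{equation}
If $\eps=-1$, let $\mu$ arise from $\nu$ by moving the bead $c-e$ to $c+(a-2)e$,
and let $\lambda$ arise from $\mu$ by the step ending at $c+(a-1)e$. If
$\eps=1$, let $\mu$ arise from $\nu$ by moving the bead $c-(a-1)e$ to $c$, and
let $\lambda$ arise from $\mu$ by the step ending at $c-(a-1)e$. In both cases
this step ends in the class $x+\eps e$, and $\lambda$ can be obtained from
$\nu$ by raising one bead by $ae$. So $\lambda$ has the same $q$-core as $\nu$,
and $g_\lambda=g$. By Lemma~\ref{lem:step}(b), the two sides of (\ref{eq:two})
are thus $g_\mu(x')$ and $g_\mu(x+\eps e)$. But $\mu$ also admits the step
ending at $c'$, and the result again lies in $\cP_e(\nu,a)$. It has the same
$q$-weight as $\lambda$, so the claim follows from Lemma~\ref{lem:step}(b).

Since $e>q$, there is a class $x$ with $g(x)\ge2$. For any such class we may
take $x'=x$ in~(\ref{eq:two}), and find
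$$g(x\pm e)=\begin{cases} g(x)-4& \text{if }q=2,\\
                          g(x)-3& \text{if }q>2.\end{cases}$$
So $e=2g(x)-4$ if $q=2$, and $e=3g(x)-6$ if $q=3$. Both contradict the fact
that $q$ does not divide $e$.

Hence $q\ge5$ and $g(x)\ge3$. Suppose that $g(x')>0$ for some $x'\ne x$. We can
choose $\eps$ with $x'\notin\{x+\eps e,x+2\eps e\}$, and then (\ref{eq:two})
yields $g(x')=g(x)-1\ge2$. Interchanging $x$ and $x'$ we also get
$g(x)=g(x')-1$, which is absurd. So $g$ vanishes outside $x$, and
$e=g(x)=g(x+e)+3=3<q$. This final contradiction completes the proof.
\end{proof}

\section{Symmetric Groups} \label{sec:sym}

\subsection{Partitions of height zero}
Let $\kappa$ be a $p$-core and $w\ge0$. The block labelled by $\cP_p(\kappa,w)$
has defect $\sum_{i\ge0}\lfloor w/p^i\rfloor$. By the hook formula, a character
$\chi_\lambda$ in it has height
$$\sum_{i\ge1}\big(\lfloor w/p^i\rfloor-w_{p^{i+1}}(\lambda)\big),$$
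and again all terms are non-negative. Let $H(\kappa,w)$ be the non-empty set of
those $\lambda\in\cP_p(\kappa,w)$ for which $\chi_\lambda$ has height zero. If
$w>0$, we split off the leading $p$-adic digit of $w$ and write
\begin{equation} \label{eq:digit}
 w=w'+ap^k,\qquad 0\le w'<p^k,\qquad 0<a<p,\qquad e:=p^{k+1}.
\end{equation}
Thus $pw=pw'+ae$. The following is standard.

\begin{lem}   \label{lem:height}
 Every $\nu\in H(\kappa,w')$ is an $e$-core, and
 $\cP_e(\nu,a)\subseteq H(\kappa,w)$.
\end{lem}

\begin{proof}
We have $p^kw_e(\nu)\le w'<p^k$, so $\nu$ is an $e$-core. Let
$\lambda\in\cP_e(\nu,a)$. For $0\le i\le k$ the partitions $\lambda$ and $\nu$
have the same $p^{i+1}$-core, so
$$w_{p^{i+1}}(\lambda)=w_{p^{i+1}}(\nu)+ap^{k-i}=\lfloor w/p^i\rfloor.$$
For $i>k$ we have $\lfloor w/p^i\rfloor=0$. Hence $\lambda\in H(\kappa,w)$.
\end{proof}

\begin{lem}   \label{lem:p>q}
 Suppose that $p>q$ and $w>0$. Let $j\ge1$, and assume that all members of
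 $H(\kappa,w)$ are $q^i$-small for $1\le i\le j$. Then $q$ does not divide $a$,
 and
 $$(e^2-1)(q^j+1)<24e.$$
\end{lem}

\begin{proof}
Fix $\nu\in H(\kappa,w')$. By Lemma~\ref{lem:height}, $w_{q^i}$ is constant on
$\cP_e(\nu,a)$ for $1\le i\le j$. So $q$ does not divide $a$, by
Proposition~\ref{prop:divides}. Let $s_i$ be the divisor of $e$ given by
Proposition~\ref{prop:cluster} for $m=q^i$, and put $s_0=e$. A class modulo
$q^{i-1}$ is a union of $q$ classes modulo $q^i$, so
$1\le s_{i-1}/s_i\le q<p$. Since all $s_i$ are powers of $p$, we get $s_j=e$.
Now use Proposition~\ref{prop:cluster}(c).
\end{proof}

The inequality fails for large $j$. So if $p>q$, every $p$-block of $\fS_n$ of
positive weight has a height zero character of degree divisible by $q$.

\subsection{The case $p<q$}
Here we can consider one power of $q$ at a time.

\begin{prop}   \label{prop:level}
 Suppose that $p<q$, and let $m>1$ be a power of $q$. If all members of
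 $H(\kappa,w)$ are $m$-small, then one of the following holds:
 \begin{enumerate}
  \item[\rm(I)] $|\kappa_{(m)}|+pw<m$; or
  \item[\rm(II)] $Y_p(\kappa)$ lies in a single class modulo $m$, and
   $|\kappa_{(m)}|+pw<pm$.
 \end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $w$. If $w=0$ then (I) holds, so let $w>0$. With the
notation~(\ref{eq:digit}) we have $a<p<q$, so $ae$ is prime to $m$. By
Lemma~\ref{lem:height}, Proposition~\ref{prop:cluster} attaches a power
$s=s(\nu)$ of $p$ to every $\nu\in H(\kappa,w')$.

First assume that $s(\nu)=1$ for all $\nu$. Then $|\nu_{(m)}|+ae<m$ for all
$\nu\in H(\kappa,w')$, so by induction (I) or (II) holds for $w'$. Put
$r=|\kappa_{(m)}|+pw'$ in the first case, and $r=|\kappa_{(m)}|+pw'-(p-1)m$ in
the second. Then $r<m$ and $r\equiv|\nu_{(m)}|\pmod m$, whence
$r\le|\nu_{(m)}|$. So $r+ae<m$, which says that (I), respectively (II), holds
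for~$w$.

Now assume that $s=s(\nu)>1$ for some $\nu$. We have $(s^2-1)(m+1)<24s$ and
$m>p$. If $s\ge5$, this forces $m=3$ and $p=2$. But then $s\ge8$, and the
inequality fails. So $s\in\{2,3,4\}$. For these $s$ and odd $m\ge3$ prime to
$s$, the quantity $sm-(s^2-1)(m^2-1)/24$ is at most $8$, $7$ and $7$
respectively. Thus (\ref{eq:key}) gives $e<8$, so that $e=p$ or $e=4$.

If $e=p$, then $w'=0$, $\nu=\kappa$ and $s=p$. So (II) holds by parts (a)
and~(b) of Proposition~\ref{prop:cluster}.

If $e=4$, then $p=2$, $a=1$ and $w'\le1$. Write $Y_2(\kappa)=\{c,c'\}$. After
possibly interchanging $c$ and $c'$, we have
$$Y_4(\nu)=\begin{cases} \{c,\ c+2,\ c',\ c'+2\}& \text{if }w'=0,\\
   \{c-2,\ c+4,\ c',\ c'+2\}& \text{if }w'=1.\end{cases}$$
As $c'\not\equiv c'+2\pmod m$, we must have $s=2$, and the first two elements
are congruent to the last two in some order. Since $m$ is odd, we have
$6\not\equiv\pm2$ and $2\not\equiv-2\pmod m$. So $w'=0$ and
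$c\equiv c'\pmod m$. Again $\nu=\kappa$ and $s=p$, and (II) follows from
Proposition~\ref{prop:cluster}(b).
\end{proof}

\subsection{The exceptional blocks}
By Lemma~\ref{lem:core}(c), the inequality in (II) reads
\begin{equation} \label{eq:exc}
 \frac{(p^2-1)(m^2-1)}{24}+pw<pm.
\end{equation}
Its solutions with $w>0$ and $m>1$ a power of a prime $q>p$ are
\begin{equation} \label{eq:list}
\begin{array}{lll}
 p=2:& m\in\{3,13\},\ w\le2;\quad& m\in\{5,7,9,11\},\ w\le3;\\
 p=3:& m=5,\ w\le2;& m=7,\ w=1.
\end{array}
\end{equation}
The partition $\kappa(2,m)$ is the staircase with $(m-1)/2$ rows. The partitions
$\kappa(3,5)$ and $\kappa(3,7)$ have $Y_3=\{-4,1,6\}$ and $Y_3=\{-6,1,8\}$, so
they are $(4,2,1,1)$ and $(6,4,2,2,1,1)$. Thus in each row of
Table~\ref{tab:exc} we have $\kappa=\kappa(p,m)$.

\begin{lem}   \label{lem:rigid}
 Let $p\le3$ and $p<q$, and let $m>1$ be a power of $q$. Let $\kappa$ be a
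 $p$-core such that $Y_p(\kappa)$ lies in a single class modulo $m$. If
 $\kappa$ is $m'$-small for all powers $m'>m$ of $q$, then
 $\kappa=\kappa(p,m)$.
\end{lem}

\begin{proof}
We have $\kappa_{(m)}=\kappa(p,m)$. Suppose that $\kappa\ne\kappa_{(m)}$, and
let $t\ge1$ be the least power of $q$ such that $\kappa':=\kappa_{(qmt)}$
differs from $\kappa_{(m)}$. Then the $mt$-core of $\kappa'$ is $\kappa(p,m)$.
Let $\rho=(-\frac12,\frac12)$ if $p=2$, and $\rho=(-1,0,1)$ if $p=3$. By
Lemma~\ref{lem:core}(a) and~(c), $\kappa'$ is a $p$-core, and the numbers
$y-(p-1)/2$ with $y\in Y_p(\kappa')$ are the entries of a vector $mu$, where
$$u=\rho+tv$$
for some integer vector $v$ with coordinate sum zero. The entries of $u$ are
distinct, and $u$ is not a permutation of $\rho$.

We claim that $\|u\|^2>2pt$. If $t=1$, the conditions just stated give
$\|u\|^2\ge9/2$ for $p=2$, and $\|u\|^2\ge8$ for $p=3$. Otherwise $t\ge q$, so
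$t\ge3$ for $p=2$, and $t\ge5$ for $p=3$. Since $\|v\|\ge\sqrt2$, the triangle
inequality then gives
$$\|u\|^2\ge2\Big(t-\frac{p-1}2\Big)^2>2pt,$$
as claimed. Now (\ref{eq:size}) shows that $|\kappa'|>m^2t-\frac13$. So
$|\kappa'|\ge m^2t\ge qmt$, although $\kappa$ is $qmt$-small.
\end{proof}

\begin{lem}   \label{lem:table}
 Let $(p,q,\kappa,w)$ be as in Table~\ref{tab:exc}, with block $B$. If
 $(p,w)\ne(2,2)$, then all degrees in $B$ are prime to $q$. If $p=w=2$, then
 exactly one character in $B$ has degree divisible by $q$. It has height~1, and
 all others have height zero.
\end{lem}

\begin{proof}
The powers of $q$ beyond the one listed in the table exceed $n$, so they
contribute nothing to~(\ref{eq:val}). Let $m>1$ be any other power of $q$. Then
$Y_p(\kappa)$ lies in one class $x$ modulo $m$, and (\ref{eq:exc}) holds. So
$\lambda\in\cP_p(\kappa,w)$ is $m$-small provided that
$$d(\lambda):=w_m(\lambda)-w_m(\kappa)$$
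equals $p-1$. We compute $d$ by Lemma~\ref{lem:step}(b) with $e=p$, starting
from $g_\kappa=p\,\delta_x$.

The first step ends at some $c\in Y_p(\kappa)$. It contributes $p-1$ to $d$,
and changes $g$ into $\delta_{x-p}+(p-2)\delta_x+\delta_{x+p}$. A second step
either ends at $c\pm p$ and contributes $0$, or ends at another element $c'$ of
$Y_p(\kappa)$ and contributes $p-3$. This settles the cases $w=1$ and $p=3$.

If $p=w=2$, the four partitions with steps ending at $c$ and $c\pm2$ have $d=1$.
They have a hook of length~4, so height zero. The remaining partition has no
hook of length~4, so it has height~1. It has $d=0$, so its $m$-weight is not
maximal and it is not $m$-small.

Finally let $p=2$ and $w=3$, so that $m\ge5$. At least two of the three steps
take place in the same class modulo~2, and steps in different classes commute.
So we may assume that the first two end at $c$ and $c+2\eps$, with $\eps=\pm1$.
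After them, $g$ equals
$$\delta_{x-2\eps}+\delta_x-\delta_{x+2\eps}+\delta_{x+4\eps},$$
where the four classes are distinct. The third step ends at $c-2\eps$, at $c'$
or at $c+4\eps$. It contributes $0$ in each case, so $d=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
The relative hook formula of Malle and Navarro \cite[Theorem~9.1]{MN11} (see
also \cite{BGO}) states that for $\lambda\vdash n$ with $p$-core $\kappa$,
$$N_\lambda\,\chi_\lambda(1)=\frac{n!}{|\kappa|!}\,\chi_\kappa(1),$$
where the positive integer $N_\lambda$ is a product of modified hook lengths of
the $p$-quotient of $\lambda$. So if the right hand side is prime to $q$, then
so are all degrees in $B$. Together with Lemma~\ref{lem:table}, this shows that
(b) implies (a) and the final assertion.

Now assume (a). Then all members of $H(\kappa,w)$ are $m$-small for every power
$m>1$ of $q$. By Lemma~\ref{lem:p>q} we have $p<q$, so
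Proposition~\ref{prop:level} applies to each such $m$. Suppose that (I) always
holds. Then $\chi_\kappa(1)$ is prime to $q$. Taking $m=q$, we also see that $n$
leaves the remainder $|\kappa_{(q)}|+pw\ge pw$ on division by $q$. So
$n!/|\kappa|!$ is prime to $q$, and (b) holds.

Otherwise (II) holds for some $m$, and by (\ref{eq:list}) there is a largest
such $m$. Then $p\le3$, and (I) holds for all larger powers of $q$. So
$\kappa=\kappa(p,m)$ by Lemma~\ref{lem:rigid}. The list (\ref{eq:list}) agrees
with Table~\ref{tab:exc} apart from the case $(p,m,w)=(2,9,3)$. In that case
$|\kappa_{(3)}|+pw=7$, so that neither (I) nor (II) holds for the power~$3$.
It therefore does not occur, and again we have~(b).
\end{proof}

\section{Alternating Groups} \label{sec:alt}

Let $b$ be a $p$-block of $\fA_n$, $n\ge5$, covered by the block $B$ of $\fS_n$
of weight $w$. Every character in $B$ lies over one in $b$, and every character
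in $b$ lies under one in $B$ (see \cite[Chapter~9]{N}). The restriction of
$\chi_\lambda$ to $\fA_n$ is irreducible unless $\lambda$ is self-conjugate, in
which case it is a sum of two irreducible characters of equal degree.

If $p$ is odd, then $B$ and $b$ have the same defect. If $p=2$ and $w>0$, then a
defect group of $B$ contains a transposition, so the defect drops by one, as
does the exponent of 2 in the group order. In both cases the height zero degrees
of $B$ and of $b$ have the same $p$-part. If $w=0$, both blocks have defect
zero. So in all cases each $\chi\in\Irr_0(B)$ lies over a member of
$\Irr_0(b)$.

\begin{lem}   \label{lem:selfconj}
 Let $\lambda\vdash n$ be self-conjugate, where $2^l\le n<2^{l+1}$ and $l\ge1$.
 If $4$ does not divide $\chi_\lambda(1)$, then $n\le2^l+1$, and $\lambda$ is
 $2^i$-small for $1\le i<l$.
\end{lem}

\begin{proof}
The diagonal hooks of $\lambda$ have odd length, so $w_{2^i}(\lambda)$ is even
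for all $i\ge1$. Hence the term $i=l$ in (\ref{eq:val}), with $q=2$, is
positive, and all other terms must vanish. In particular $\lfloor n/2^i\rfloor$
is even for $1\le i<l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
The 3-block of $\fS_8$ with core $(3,1,1)$ is labelled by $(6,1,1)$, $(3,3,2)$
and $(3,1^5)$, with degrees $21$, $42$ and $21$. The middle partition is
self-conjugate, so all degrees in the covered block equal~$21$. Together with
Theorem~\ref{thm:sym}, this shows that (c) implies~(b). Clearly (b)
implies~(a).

Now assume (a). Since $b$ has positive defect we have $w>0$, and $w\ge2$ if
$p=2$. First let $q$ be odd. Then all height zero degrees in $B$ are prime to
$q$. By Theorem~\ref{thm:sym} we only need to exclude the cases $p=w=2$ of
Table~\ref{tab:exc}. There, the unique character of height~1 in $B$ is fixed
under multiplication by the sign character. So it splits on $\fA_n$, and yields
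a height zero character of $b$. Its degree is divisible by $q$, by
Lemma~\ref{lem:table}, contrary to~(a).

Finally let $q=2$, so that $p>q$. For $\lambda\in H(\kappa,w)$, either
$\chi_\lambda(1)$ is odd, or $\lambda$ is as in Lemma~\ref{lem:selfconj}. The
second possibility occurs, by Lemma~\ref{lem:p>q}. So $\kappa$ is
self-conjugate, $n\in\{2^l,2^l+1\}$ with $l\ge2$, and all members of
$H(\kappa,w)$ are $2^i$-small for $1\le i<l$.

If $l=2$, then $n=5$. Since no partition of~2 is self-conjugate, we have $p=5$.
But the principal 5-block of $\fA_5$ has a height zero character of degree~4.
So $l\ge3$. By Lemma~\ref{lem:p>q}, $a$ is odd and
$$(e^2-1)(2^{l-1}+1)<24e.$$
As $e\ge3$ is odd, this forces $e=3$ and $l=3$. Hence $p=3$, $w=a=1$ and
$n\in\{8,9\}$. The self-conjugate partitions of $5$ and $6$ are $(3,1,1)$ and
$(3,2,1)$, and only the first is a 3-core. This gives the last case of~(c).
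\end{proof}

\section{Defect Groups and Bounds} \label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:NW}]
We may assume that $D\ne1$. Let $r$ be the remainder of $n$ on division by $q$,
and let $w$ be the weight of $B$, or of a block of $\fS_n$ covering it. The
entries of Table~\ref{tab:exc} with $n\ge15$ all satisfy $pw\le r$. So $pw\le r$
in every case, by Theorems~\ref{thm:sym} and~\ref{thm:alt}. Now $D$ moves at
most $pw$ points, and the symmetric group on the remaining points contains a
Sylow $q$-subgroup $Q$ of $\fS_n$. Then $Q\cap G$ is a Sylow $q$-subgroup of $G$
centralized by~$D$.
\end{proof}

The bound $n\ge15$ cannot be lowered. In the 3-blocks of $\fS_{14}$ and
$\fA_{14}$ with core $(4,2,1,1)$, all degrees are prime to~5. Their defect
groups have order~9, while the normalizer $((C_5\rtimes C_4)\wr C_2)\times\fS_4$
of a Sylow 5-subgroup of $\fS_{14}$ has order not divisible by~9. So here even
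the conclusion of Navarro and Wolf fails.

For the second corollary we also have to deal with blocks of defect zero.

\begin{lem}   \label{lem:longhook}
 A non-empty $p$-core $\kappa$ with largest hook length $h$ satisfies
 $(h+1)^2<4p\,|\kappa|$.
\end{lem}

\begin{proof}
The largest and the smallest element of $Y_p(\kappa)$ differ by $h+p$. So they
contribute at least $(h+p)^2/2$ to the sum of squares in~(\ref{eq:size}). By
(\ref{eq:var}), the other $p-2$ elements contribute at least
$(p-1)(p-2)(p-3)/12$. Hence
$$4p\,|\kappa|\ge(h+p)^2-(p-1)^2=(h+1)(h+2p-1)>(h+1)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
Our hypothesis implies that $n\ge48$. Suppose that some $p$-block of $\fS_n$,
with core $\kappa$, has all height zero degrees prime to $q$. Then $q$ divides
neither $\chi_\kappa(1)$ nor $n!/|\kappa|!$. This is clear in weight zero, and
follows from Theorem~\ref{thm:sym} otherwise. Let $q^i\le n<q^{i+1}$, so that
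$i\ge2$. Then $q^i\le|\kappa|$, and since $\kappa$ is $q^i$-small, it has a hook
of length at least $q^i$. By Lemma~\ref{lem:longhook},
$$q^{2i}<4p\,|\kappa|<4pq^{i+1}.$$
So $q\le q^{i-1}<4p$ and $n<q^{i+1}<4pq^2$, contrary to the hypothesis.

For $\fA_n$ and odd $q$ the assertion now follows by restriction. So let $q=2$,
and hence $n\ge16p$. By Theorem~\ref{thm:alt} and the case of $\fS_n$, a
counterexample would come from a self-conjugate $p$-core $\kappa\vdash n$ with
$\chi_\kappa(1)$ not divisible by~4. By Lemma~\ref{lem:selfconj} we then have
$n\le2^l+1$, and $\kappa$ has a hook of length at least $2^{l-1}$. Now
Lemma~\ref{lem:longhook} gives $(n/2)^2<4pn$, that is, $n<16p$.
\end{proof}

For $p=2$, a bound quadratic in $q$ is really needed. For every odd prime $q$,
the staircase with $q$ rows has size $q(q+1)/2$ and $(q+1)/2$ hooks of length
$q$, so its degree is prime to $q$. By Theorem~\ref{thm:sym}, all degrees are
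then prime to $q$ in each 2-block with this core and weight $w<q/2$.

We have not considered the faithful blocks of the double covers of $\fS_n$ and
$\fA_n$, whose degrees are governed by bar lengths instead of hook lengths.

\begin{question}
 Does Corollary~\ref{cor:NW} hold for the spin blocks of these double covers,
 for all $n$ beyond some absolute bound?
\end{question}

\end{document}
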